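\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\law}{\xrightarrow{\ \mathcal{L}\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Asymptotic normality of the $L^1$ error of the kernel density estimator and of the minimal spanning tree for absolutely regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $L^1$ distance between the kernel density estimator and its mean is asymptotically normal for every stationary sequence in $\R^d$ with a marginal density and summable $\beta$-mixing coefficients. The kernel is any bounded probability density with compact support, and the bandwidth need only satisfy $h_n\to0$ and $nh_n^d\to\infty$. Nothing more is required of the density or of the joint laws. The result extends to the distance to the true density when the normalized bias converges, and the summability condition is sharp. We also extend the Kesten--Lee central limit theorem for the minimal spanning tree to time series. The proofs replace Poissonization by Lindeberg's method.

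\noindent{\em Short title:} $L^1$ error and spanning trees under mixing.
\end{abstract}

\section{Introduction and main results}
Given observations $X_1,\dots,X_n$ in $\R^d$ with a common density $f$, the kernel estimator of $f$ is
$$
f_n(x)=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h_n}\Big).
$$
Its $L^1$ error makes sense for every density, and Devroye and Gy\"orfi \cite{DG} asked for the limit law of this error. For independent observations, Cs\"org\H{o} and Horv\'ath \cite{CH} and Horv\'ath \cite{Ho} proved asymptotic normality under regularity conditions on $f$. Beirlant and Mason \cite{BM} developed Poissonization into a general method. With it, Mason (see \cite[Theorem 8.9]{EL}) showed for $d=1$ and every density that, if $h_n\to0$ and $nh_n^2\to\infty$, then
\begin{equation}\label{mason}
\sqrt n\,\big(\|f_n-\E f_n\|_1-\E\|f_n-\E f_n\|_1\big)\law\mathcal N(0,\sigma^2(K)),
\end{equation}
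where the variance depends only on the kernel. Gin\'e, Mason and Zaitsev \cite{GMZ} extended this to processes indexed by kernels, and Zaitsev \cite{Za} obtained rates.

Much less is known for time series. The integrated square error is asymptotically normal under absolute regularity (see Harel and Puri \cite{HP}), but it is essentially a $U$-statistic and the $L^1$ error is not. Poissonization no longer makes disjoint regions of space independent. Neumann \cite{Ne} couples a weakly dependent sample with an independent one up to $O(\sqrt n\log n)$ points, whereas $\sqrt n$ points can already move the $L^1$ error by its standard deviation. To our knowledge, no limit law for the $L^1$ error has been published under a mixing condition.

There is a similar gap in geometric probability. Kesten and Lee \cite{KL} and Alexander \cite{Al} proved central limit theorems for the minimal spanning tree, and Penrose and Yukich \cite{PY} and Trinh \cite{Tr} treated general stabilizing functionals, all for independent or Poisson points. Extensions exist for point processes with spatial decay of dependence \cite{BYY,HOS}. In the point cloud of a time series, however, strongly dependent points can lie far apart. For such clouds Krebs \cite{Kr} obtained laws of large numbers and exponential inequalities. Here we prove central limit theorems for both problems.

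Let $X=(X_i)_{i\in\Z}$ be a strictly stationary sequence in $\R^d$ and let $\F_i=\sigma(X_j;\,j\le i)$. The coefficients of absolute regularity are
$$
\beta(k)=\E\sup\big\{|\P(A\mid\F_0)-\P(A)|\,;\ A\in\sigma(X_j;\,j\ge k)\big\}.
$$
We write $\mu$ for the law of $X_0$, $\mu_k$ for the law of $(X_0,X_k)$, and $P_k(x,\cdot)$ for the law of $X_k$ given $X_0=x$. For bounded $g$ we put
$$
\pi_k(x)=P_k(x,\{x\}),\qquad a(x)=1+2\sum_{k\ge1}\pi_k(x),\qquad
\Sigma(g)=\sum_{k\in\Z}\Cov\big(g(X_0),g(X_k)\big).
$$
Our hypotheses are taken from this list.
\begin{itemize}
\item[\textbf{(A1)}] The law $\mu$ has a density $f$.
\item[\textbf{(A2)}] $\sum_{k\ge1}\beta(k)<\infty$.
\item[\textbf{(A3)}] $K$ is bounded, has compact support and $\int K=1$. Moreover $h_n\to0$ and $nh_n^d\to\infty$.
\item[\textbf{(A4)}] For every $k\ge1$ and $\mu$-almost every $x$, the law $P_k(x,\cdot)$ has no atom except possibly at $x$.
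\end{itemize}
Under (A1) and (A2), $\Sigma(g)$ is finite and nonnegative, and $\mu(a)<\infty$ because $\P(X_k=X_0)\le\beta(k)$.

Let $(Z,Z')$ be a standard normal pair with correlation $r$, and let $\Phi$ be the standard normal distribution function. Set
$$
c_\theta(r)=\Cov(|\theta+Z|,|\theta+Z'|),\qquad \rho(s)=\|K\|_2^{-2}\int K(z)K(z+s)\,dz.
$$
The variance in \eqref{mason} is $\sigma^2(K)=\|K\|_2^2\int c_0(\rho(s))\,ds$.

\begin{Th}\label{th1}
Assume (A1), (A2) and (A3), and suppose that either $K\ge0$ or (A4) holds. Let $g_n$ be deterministic integrable functions such that
\begin{equation}\label{bias}
b_n:=(nh_n^d)^{1/2}(\E f_n-g_n)\longrightarrow b\quad\text{in }L^1(\R^d),
\end{equation}
and let $J_n=\|f_n-g_n\|_1$. Then $n\Var J_n$ is bounded and
$$
\frac{J_n-\E J_n}{\sqrt{\Var J_n}}\law\mathcal N(0,1).
$$
Moreover $\liminf n\Var J_n\ge\sigma^2:=\mu(av)+\Sigma(u)>0$, where, on $\{f>0\}$,
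$$
\theta=\frac{b}{\|K\|_2\sqrt{af}},\qquad u=2\Phi(\theta)-1,\qquad v=\|K\|_2^2\int c_\theta(\rho(s))\,ds-u^2 .
$$
Under (A4), $n\Var J_n$ converges to $\sigma^2$.
\end{Th}
\textbf{Remark 1.} Condition \eqref{bias} always holds for $g_n=\E f_n$, and then
$$
\sigma^2=\sigma^2(K)\sum_{k\in\Z}\P(X_k=X_0).
$$
So under (A4), and in the absence of ties, \eqref{mason} holds unchanged. Assumption (A4) is satisfied when the pairs $(X_0,X_k)$ have densities. It also covers Metropolis--Hastings chains with a proposal density, and the delay vectors of any real sequence whose finite-dimensional laws have densities.

\medskip\noindent
\textbf{Remark 2.} Condition \eqref{bias} holds for $g_n=f$ if $K$ is even, $f$ lies in the Sobolev space $W^{2,1}$ and $nh_n^{d+4}$ has a finite limit. This includes bandwidths of the optimal order, for which the dependence also enters through $\Sigma(u)$. We do not treat the case where the bias dominates the noise.

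\medskip
Assumption (A2) cannot be weakened, even to $\beta(k)=O(1/(k\log k))$.

\begin{Th}\label{th2}
Let $(\gamma_k)_{k\ge1}$ be a convex sequence decreasing to zero with $\sum\gamma_k=\infty$, and let $d=1$. There is a stationary sequence satisfying (A1), (A4) and $\beta(k)\le\gamma_k$ with the following property. For every kernel as in (A3) and some bandwidth as in (A3), the sequence $\sqrt n(\|f_n-\E f_n\|_1-y_n)$ is not tight for any choice of constants $y_n$.
\end{Th}

We now turn to geometric functionals. A configuration is a finite counting measure on $\R^d$. The add-one cost of a measurable functional $H$ is $\nabla_xH(\eta)=H(\eta+\delta_x)-H(\eta)$. We write $N_{i,j}=\sum_{k=i}^j\delta_{X_k}$, and we let translations and dilations act on the points of a configuration.

Let $B_L$ be the open ball of radius $L$ about $0$. Let $\osc_L(\zeta)$ be the oscillation of $\nabla_0H$ over the configurations which agree with $\zeta$ on $B_L$; it is universally measurable in $\zeta$ and nonincreasing in $L$. We say that $H$ \emph{stabilizes} if $\E\osc_L(\Po_\lambda)\to0$ as $L\to\infty$ for every homogeneous Poisson process $\Po_\lambda$ of intensity $\lambda>0$. For bounded add-one costs, this follows from strong stabilization in the sense of \cite{PY}. It implies that $D_\lambda=\lim_L\nabla_0H(\Po_\lambda|_{B_L})$ exists almost surely. Let $\Po_\lambda^t$ be obtained by keeping each point of $\Po_\lambda$ independently with probability $t$, and put
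$$
u_H(\lambda)=\E D_\lambda,\qquad v_H(\lambda)=\int_0^1\Var\E(D_\lambda\mid\Po^t_\lambda)\,dt.
$$

\begin{Th}\label{th3}
Assume (A1), (A2), (A4) and $\P(X_k=X_0)=0$ for all $k\ge1$. Let $H$ be a translation invariant functional which stabilizes and has bounded add-one cost. Then $H_n=H(n^{1/d}N_{1,n})$ satisfies
$$
n^{-1}\Var H_n\to\sigma_H^2:=\mu(v_H\circ f)+\Sigma(u_H\circ f),\qquad
\frac{H_n-\E H_n}{\sqrt n}\law\mathcal N(0,\sigma_H^2).
$$
\end{Th}

The length of the minimal spanning tree has an unbounded add-one cost, and we use a stronger mixing rate for it.

\begin{Th}\label{th4}
Let $d\ge2$. Assume (A1), (A4), $\P(X_k=X_0)=0$ for all $k\ge1$, and $\sum k^2\beta(k)<\infty$. Suppose that $f$ is bounded and bounded away from zero on $[0,1]^d$, and vanishes elsewhere. Let $M_n$ be the length of the minimal spanning tree of $X_1,\dots,X_n$. Then
$$
n^{1/d-1/2}(M_n-\E M_n)\law\mathcal N\big(0,\ v_d\,\mu(f^{-2/d})+u_d^2\,\Sigma(f^{-1/d})\big),
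$$
and the variances converge. The constants $u_d$ and $v_d>0$ depend only on $d$.
\end{Th}
\textbf{Remark 3.} Several of our tools come from earlier work. Interpolating a Lipschitz functional with an independent copy of the sequence is in the spirit of Rio \cite{Ri}. The variables $V_i$ below play the role of the quadratic terms in the Lindeberg arguments of Dedecker \cite{De} and Dedecker and Rio \cite{DR}. The weights $\beta_l(x)$ are those of Viennet \cite{Vi}, up to time reversal. In Lemmas \ref{gauss} and \ref{poisson}, short lags are controlled by the smallness of the window and long lags by mixing, as in El Machkouri's pointwise central limit theorem \cite{EM} and Chen's Poisson approximation \cite{Ch}.

\section{Proofs}
We assume (A1) and (A2), except in the proof of Theorem \ref{th2}. The letter $C$ denotes constants which do not depend on $n$, $i$ or $m$. Let $X^*$ be an independent copy of $X$, let $N^*_{i,j}$ be its configurations, and let $\E^*$ denote integration over $X^*$ alone.

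We call random vectors $T_n$ \emph{asymptotically Gaussian} if their covariance matrices are bounded and
$$
\E e^{\ii\langle s,T_n-\E T_n\rangle}-e^{-\Var\langle s,T_n\rangle/2}\to0\quad\text{for every }s.
$$

\medskip\noindent
\textbf{Local mixing coefficients.} Let $\mathsf D_l\in[0,2]$ be the variation norm of the difference between the conditional law of $(X_j)_{j\le-l}$ given $(X_j)_{j\ge0}$ and its unconditional law. It is nonincreasing in $l$ and has mean $2\beta(l)$. Put $\beta_l(x)=\E(\mathsf D_l\mid X_0=x)$.

Write $X^-=(X_j)_{j\le i}$ and $X^+=(X_j)_{j\ge i+l}$. Let $\Psi$ be a function of these two sequences with $|\Psi|\le1$, which vanishes unless the first term of the second sequence lies in a set $A$. Then
\begin{equation}\label{mix}
\E\big|\E(\Psi(X^-,X^+)\mid\F_i)-\E^*\Psi(X^-,X^{*+})\big|\le\int_A\beta_l\,d\mu\le2\beta(l).
\end{equation}
To see this, multiply $\Psi$ by the sign of the difference, which is a function of $X^-$, and condition on $X^+$.

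Let $\Gamma$ be the set of points $x$ such that $f(x)>0$, $a(x)<\infty$, the sequence $\beta_l(x)$ is nonincreasing and summable, and $x$ is a Lebesgue point of all the integrable functions
$$
f,\qquad f\pi_l,\qquad f\sum_{k\ge l}\beta_k,\qquad fP_l(\cdot,U).
$$
Here $l\ge1$, and $U$ runs over the open balls with rational centre and radius. Then $\mu(\Gamma)=1$, and we are free to remove further null sets from $\Gamma$.

Two points $x,y$ of $\Gamma$ are \emph{unrelated} if $x\ne y$ and $P_l(x,\{y\})=P_l(y,\{x\})=0$ for all $l\ge1$. A law has at most countably many atoms, so $\mu\otimes\mu$-almost every pair is unrelated. Under (A4) we may suppose that any two distinct points of $\Gamma$ are unrelated.

\medskip\noindent
\textbf{Lindeberg's decomposition.} Let $F$ have bounded add-one cost and let $p$ be the sample size. For $0\le i\le p$ put
$$
S_i=\E^*F(N_{1,i}+N^*_{i+1,p})-\E F(N_{1,p}),\qquad R_i=\E(S_p\mid\F_i)-S_i.
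$$
Thus $S_0=0$ and $S_p=F(N_{1,p})-\E F(N_{1,p})$. The increment $\Delta_i=S_i-S_{i-1}$ is bounded, because
\begin{equation}\label{Delta}
\Delta_i=\E\big(\nabla_{X_i}F(N_{1,i-1}+N^*_{i+1,p})-\nabla_{X_i^*}F(N_{1,i-1}+N^*_{i+1,p})\mid\F_i\big).
\end{equation}
Removing the points of index $i+1,i+2,\dots$ one at a time gives $R_i=\sum_{k=1}^{p-i}R_{i,k}$, where
\begin{equation}\label{R}
R_{i,k}=\E\big(\nabla_{X_{i+k}}F(N_{1,i}+N_{i+k+1,p})-\nabla_{X^*_{i+k}}F(N_{1,i}+N^*_{i+k+1,p})\mid\F_i\big).
\end{equation}
By \eqref{mix},
\begin{equation}\label{Rbound}
|R_{i,k}|\le C\qquad\text{and}\qquad\E|R_{i,k}|\le C\beta(k).
\end{equation}
Since $S_p^2=\sum_i\big(\Delta_i^2+2\Delta_i(S_p-S_i)\big)$, we also have
\begin{equation}\label{var}
\Var F(N_{1,p})=\sum_{i=1}^p\E V_i,\qquad\text{where }V_i=\Delta_i^2+2\Delta_iR_i .
\end{equation}
The next criterion is proved in the annex, as are Lemmas \ref{gauss} and \ref{poisson}.

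\begin{lemma}\label{lind}
Let $F=F_n$ have uniformly bounded add-one costs, let $p=p_n\le n$, and let $\varepsilon_n>0$ be bounded with $n\varepsilon_n\to\infty$. Suppose that $\E|\Delta_i|+\E|R_i|\le C\varepsilon_n$ and
\begin{equation}\label{crit}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1{n\varepsilon_n}\sum_{i=1}^{p}\E\big|\E(V_i\mid\F_{i-m})-\E V_i\big|=0.
\end{equation}
Then $F_n(N_{1,p})/\sqrt{n\varepsilon_n}$ is asymptotically Gaussian.
\end{lemma}

\medskip\noindent
\textbf{A general central limit theorem.} Let $F_n$ be functionals whose add-one costs $\xi_n(x,\eta)=\nabla_xF_n(\eta)$ are uniformly bounded. Fix radii $r_n\ge0$ such that $r_n\to0$ and $\P(|X_k-X_0|<r_n)\to0$ for each $k\ge1$. For $t\in(0,1)$ and integers $p_n,q_n$ with $p_n/n\to t$ and $0\le n-p_n-q_n=O(1)$, put
$$
\eta_n=N_{1,p_n}+N^*_{1,q_n},\qquad u_n(x)=\E^*\xi_n(x,\eta_n).
$$
We suppose that there are functions $u(x)$ and $v_t(x)$ such that the following conditions hold for all such $t,p_n,q_n$ and all $x,y,x',y'$ in $\Gamma$.
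\begin{itemize}
\item[\textbf{(C1)}] For each $\ell$ there are uniformly bounded functions $\omega_n$ with $\E\,\omega_n(x,\eta_n)\to0$ and
$$|\xi_n(x,\eta+\chi)-\xi_n(x,\eta)|\le\omega_n(x,\eta)$$
for every $\eta$ and every $\chi$ having at most $\ell$ points, all at distance at least $r_n$ from $x$.
\item[\textbf{(C2)}] $\E u_n(x)\to u(x)$, $\Var u_n(x)\to v_t(x)$ and $\liminf\Cov(u_n(x),u_n(y))\ge0$.
\item[\textbf{(C3)}] If each of $x,y$ is unrelated to each of $x',y'$, then
$$\Cov(u_n(x),u_n(x'))\to0,\qquad\Cov\big(u_n(x)u_n(y),u_n(x')u_n(y')\big)\to0.$$
\end{itemize}

\begin{Prop}\label{prop}
Under (C1), (C2) and (C3), $F_n(N_{1,n})/\sqrt n$ is asymptotically Gaussian. With $v=\int_0^1v_t\,dt$,
$$
\liminf_{n\to\infty}n^{-1}\Var F_n(N_{1,n})\ge\mu(av)+\Sigma(u).
$$
Under (A4), the limit exists and equality holds. The same statements are true along any subsequence on which the conditions hold.
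\end{Prop}
\textbf{Proof.} We use the decomposition with $p=n$. Fix $t\in(0,1)$ and $m\ge1$. Let $i=\lceil nt\rceil$ and $\zeta=N_{1,i-m}$, and take
$$
u_n(x)=\E^*\xi_n(x,\zeta+N^*_{i+2m,n}),\qquad\bar u_n=u_n-\mu(u_n).
$$
By stationarity, this is the function $u_n$ associated with $p_n=i-m$ and $q_n=n-i-2m+1$. It is $\F_{i-m}$-measurable. We write $Y\approx Y'$ when $\limsup_n\E|Y-Y'|\le C\beta(m)$.

Let $1\le k\le m$. Each of the four add-one costs in \eqref{Delta} and \eqref{R} has the form $\xi_n(Z,\zeta+\zeta'+\chi)$, where
\begin{itemize}
\item $Z$ is a term of $X$ or $X^*$ with index in $[i,i+m]$;
\item $\zeta'$ is $N_{i+2m,n}$ or $N^*_{i+2m,n}$;
\item $\chi$ consists of at most $3m$ other terms, with indices in $(i-m,i+2m)$.
\end{itemize}
With probability tending to one, all the points of $\chi$ are at distance at least $r_n$ from $Z$. Also, the law of $(\zeta,Z,\zeta')$ is within $2\beta(m)$ of the product of its marginals in total variation. Hence (C1) with $\ell=3m$ and bounded convergence give
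$$
\xi_n(Z,\zeta+\zeta'+\chi)\approx\xi_n(Z,\zeta+\zeta').
$$
Conditioning first on $(X_j,X_j^*)_{j\le i+m}$ and applying \eqref{mix} to $\zeta'$, we obtain
$$
\E\big(\xi_n(Z,\zeta+\zeta')\mid\F_i\big)\approx\E(u_n(Z)\mid\F_i).
$$
When $Z$ is a term of $X^*$, the right side equals $\mu(u_n)$. Therefore
$$
\Delta_i\approx\bar u_n(X_i),\qquad R_{i,k}\approx\E(\bar u_n(X_{i+k})\mid\F_i).
$$
All these variables are bounded, so the approximations can be multiplied. One more application of \eqref{mix} gives
$$
\E(\Delta_iR_{i,k}\mid\F_{i-m})\approx\E\big(\bar u_n(X_i)\bar u_n(X_{i+k})\mid\F_{i-m}\big)\approx\mu_k(\bar u_n\otimes\bar u_n).
$$
In the same way, $\E(\Delta_i^2\mid\F_{i-m})\approx\mu_0(\bar u_n\otimes\bar u_n)$. We bound the terms with $k>m$ by \eqref{Rbound}, and conclude that
\begin{equation}\label{key}
\limsup_n\E\big|\E(V_i\mid\F_{i-m})-Q_n\big|\le e_m:=C\Big(m\beta(m)+\sum_{k>m}\beta(k)\Big),
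\end{equation}
where
$$
Q_n=\sum_{|k|\le m}\big(\mu_k(u_n\otimes u_n)-\mu(u_n)^2\big).
$$
Since $\beta$ is nonincreasing and summable, $e_m\to0$.

If $(x,y)$ and $(x',y')$ are independent with law $\mu_k$, then almost surely each of $x,y$ is unrelated to each of $x',y'$. By (C3) and bounded convergence, the variances of $\mu(u_n)$ and of $\mu_k(u_n\otimes u_n)$ tend to zero. Thus $Q_n-\E Q_n\to0$ in $L^1$, and \eqref{key} yields
$$
\limsup_n\E\big|\E(V_i\mid\F_{i-m})-\E V_i\big|\le2e_m.
$$
By \eqref{Rbound}, $\E|R_i|$ and $\E|V_i|$ are bounded uniformly in $i$ and $n$. Integrating over $t$ and using Fatou's lemma, we get \eqref{crit} with $\varepsilon_n=1$. Lemma \ref{lind} gives the first assertion.

For the variance, write
$$
\E\mu_k(u_n\otimes u_n)=\mu_k(\E u_n\otimes\E u_n)+\iint\Cov(u_n(x),u_n(y))\,\mu_k(dx,dy).
$$
By (C2), the integral over the diagonal tends to $\mu(\pi_{|k|}v_t)$, where $\pi_0=1$. The integral off the diagonal has a nonnegative lower limit by (C2), and under (A4) it tends to zero by (C3). Also $\E\mu(u_n)^2\to\mu(u)^2$. Letting $m\to\infty$ in \eqref{key}, we find
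$$
\liminf_n\E V_{\lceil nt\rceil}\ge\mu(av_t)+\Sigma(u),
$$
with convergence to the right side under (A4). We integrate over $t$ and use \eqref{var}.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{th1}.} Write $h=h_n$. For $x\in\Gamma$ and a bounded measurable function $\phi$ with compact support, put
$$
T_n(x,\phi)=\frac1{\sqrt{nh^d}}\sum_{j=1}^{p_n}\phi\Big(\frac{X_j-x}h\Big).
$$

\begin{lemma}\label{gauss}
Let $p_n\le n$ and $p_n/n\to t$. Every finite family of the variables $T_n(x,\phi)$ is asymptotically Gaussian. The covariance of $T_n(x,\phi)$ and $T_n(y,\psi)$ tends to $t\,a(x)f(x)\int\phi\psi$ if $x=y$, and to zero if $x$ and $y$ are unrelated. Its lower limit is nonnegative whenever $\phi,\psi\ge0$.
\end{lemma}

By \eqref{bias} and the continuity of translations in $L^1$,
$$
\iint|K(s)|\,|b_n(x+hs)-b(x)|\,dx\,ds\to0.
$$
It is enough to prove the theorem along some subsequence of any given subsequence. After removing a null set from $\Gamma$, we may therefore suppose that $b_n(x+hs)\to b(x)$ for every $x\in\Gamma$ and almost every $s$ with $K(s)\ne0$. Only such $s$ are considered below.

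We apply Proposition \ref{prop} with $r_n=0$ to
$$
F_n(\eta)=\int\Big|\sum_{z\in\eta}h^{-d}K\Big(\frac{y-z}h\Big)-ng_n(y)\Big|\,dy,
$$
for which $F_n(N_{1,n})=nJ_n$. The substitution $y=x+hs$ gives
$$
\xi_n(x,\eta)=\int\big(|Y(x,s,\eta)+K(s)|-|Y(x,s,\eta)|\big)\,ds,
$$
where
$$
Y(x,s,\eta)=\sum_{z\in\eta}K\Big(s-\frac{z-x}h\Big)-nh^dg_n(x+hs).
$$
The integrand is bounded by $|K(s)|$, so $|\xi_n|\le\|K\|_1$. If $|Y(x,s,\eta)|>(\ell+1)\|K\|_\infty$, the integrand equals $K(s)\sgn Y(x,s,\eta)$, and it is unchanged when at most $\ell$ points are added to $\eta$.

Let $W_n(x,s)=Y(x,s,\eta_n)/\sqrt{nh^d}$. Since $n-p_n-q_n$ is bounded, its mean is $b_n(x+hs)+o(1)$. Up to a constant, it is the sum of $T_n(x,K(s-\cdot))$ and an independent variable of the same kind built from $X^*$ and $q_n$. By Lemma \ref{gauss},
\begin{equation}\label{W}
W_n(x,s)\law\mathcal N\big(b(x),\,a(x)f(x)\|K\|_2^2\big).
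\end{equation}
This limit has no atom and $nh^d\to\infty$. Hence (C1) holds with
$$
\omega_n(x,\eta)=2\int|K(s)|\,\mathbf 1\{|Y(x,s,\eta)|\le(\ell+1)\|K\|_\infty\}\,ds.
$$
For the same reason, $\xi_n(x,\eta_n)-\int K(s)\sgn W_n(x,s)\,ds\to0$ in $L^1$.

Let $W_n^1,\dots,W_n^4$ be versions of $W_n$ built from the same $X$ and from independent copies of $X^*$. For $k\le4$ and $x_1,\dots,x_k\in\Gamma$, not necessarily distinct, we get
\begin{equation}\label{mom}
\E\prod_{j=1}^ku_n(x_j)=\int\prod_{j=1}^kK(s_j)\ \E\prod_{j=1}^k\sgn W_n^j(x_j,s_j)\ ds_1\cdots ds_k+o(1).
\end{equation}
Fix $s_1,\dots,s_k$. The vector $(W_n^j(x_j,s_j))_j$ is asymptotically Gaussian, and its off-diagonal covariances are those of the variables $T_n(x_j,K(s_j-\cdot))$. Along any subsequence on which these covariances converge, the vector has a Gaussian limit. The marginals \eqref{W} have no atom, so the expectations of products of signs converge too.

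In the situation of (C3), the two groups of coordinates are uncorrelated, hence independent, in every such limit. Thus (C3) follows from \eqref{mom} and dominated convergence.

For (C2) we use Price's classical differentiation formulas
\begin{align*}
c_\theta'(r)&=\E\big[\sgn(\theta+Z)\sgn(\theta+Z')\big],\\
\partial_r\,\E\big[\sgn(\theta+Z)\sgn(\theta'+Z')\big]&=4\varphi_r(\theta,\theta')>0,
\end{align*}
where $\varphi_r$ is the density of $(Z,Z')$ and $|r|<1$. The second formula shows that the signs of nonnegatively correlated, jointly normal variables are nonnegatively correlated. If $K\ge0$, the inequality in (C2) therefore follows from \eqref{mom}, Lemma \ref{gauss} and Fatou's lemma. Under (A4) it follows from (C3).

By \eqref{W} and \eqref{mom}, $\E u_n(x)\to2\Phi(\theta(x))-1=u(x)$. The limiting correlation of $W^1_n(x,s)$ and $W^2_n(x,s')$ is $t\rho(s-s')$. Consequently $\Var u_n(x)$ tends to
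\begin{align*}
v_t(x)&=\iint K(s)K(s')\big[c'_{\theta(x)}(t\rho(s-s'))-u(x)^2\big]\,ds\,ds'\\
&=\|K\|_2^2\int\rho(s)\big[c'_{\theta(x)}(t\rho(s))-u(x)^2\big]\,ds.
\end{align*}
This proves (C2), and
$$
\int_0^1v_t(x)\,dt=\|K\|_2^2\int\big[c_{\theta(x)}(\rho(s))-u(x)^2\rho(s)\big]\,ds.
$$
Since $\|K\|_2^2\int\rho=1$, this is the function $v$ of the theorem. It is positive, because $c_\theta$ is strictly convex with $c_\theta(0)=0$ and $c_\theta'(0)=u^2$. Hence $\sigma^2>0$, and Proposition \ref{prop} gives all the assertions.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{th2}.} Let $c=\min\{1/2,1/(8\gamma_1)\}$. For $l\ge1$, declare each interval $\{j,\dots,j+l\}$ of $\Z$ active with probability $c(\gamma_l-2\gamma_{l+1}+\gamma_{l+2})$, independently of the others. Singletons are always active. Summing twice, we see that the expected number of active intervals containing both $0$ and $k\ge1$ is $c\gamma_k$. In particular, a given site lies on average in at most $2c\gamma_1\le1/4$ active intervals other than its singleton.

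Give every interval an independent fair sign. Let $I_j$ be the leftmost of the longest active intervals containing $j$, and let $\epsilon_j$ be its sign. Put $X_j=\epsilon_jU_j$, where the $U_j$ are uniform on $[0,1]$ and independent of each other and of everything else. This sequence is stationary and its finite-dimensional laws have densities, so (A1) and (A4) hold.

Resampling the intervals which contain both $0$ and $k$ produces a copy of $(X_j)_{j\ge k}$ that is independent of $\F_0$. It differs from the original with probability at most $2c\gamma_k$. Thus $\beta(k)\le\gamma_k$. On the other hand, $I_0=I_k$ when some active interval contains both sites and no other active interval, apart from singletons, contains either of them. Hence $\P(I_0=I_k)\ge c\gamma_k/2$.

Let $m_I=\#\{1\le j\le n: I_j=I\}$. Given the active intervals, $Y_n=\sum_{j=1}^n\epsilon_j$ is a sum of independent symmetric variables $\pm m_I$. For each $M$, the ergodic theorem gives almost surely
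$$
\liminf_n\frac1n\sum_I\min(m_I^2,n)\ge\lim_n\frac1n\sum_{|I|\le M}m_I^2=\sum_{k\in\Z}\P(I_0=I_k,\ |I_0|\le M).
$$
The right side tends to infinity with $M$.

Write $Q(Y,\lambda)=\sup_y\P(y\le Y\le y+\lambda)$. The Kolmogorov--Rogozin inequality \cite{Pe} states that, for independent $Z_j$ and $0<\lambda_j\le\lambda$,
$$
Q\Big(\sum_jZ_j,\lambda\Big)\le C\lambda\Big(\sum_j\lambda_j^2\big(1-Q(Z_j,\lambda_j)\big)\Big)^{-1/2}.
$$
We apply it conditionally, with $\lambda=\sqrt n$ and $\lambda_I=\min(m_I,\sqrt n)$. It follows that $\alpha_n:=Q(Y_n,\sqrt n)\to0$. Choose $h_n=\max(\alpha_n,1/n)^{1/2}$, which satisfies (A3).

Given the signs $\epsilon_j$, the observations are independent, with densities $f+\frac{\epsilon_j}2(\mathbf 1_{[0,1]}-\mathbf 1_{[-1,0]})$. Hence $\|\E(f_n\mid\epsilon)-\E f_n\|_1=d_n|Y_n|/n$ for constants $d_n\to1$. By the Cauchy--Schwarz inequality, $\E\|f_n-\E(f_n\mid\epsilon)\|_1\le C(nh_n)^{-1/2}$. Therefore, uniformly in $y$,
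$$
\P\big(\big|\sqrt n\,\|f_n-\E f_n\|_1-y\big|\le1/h_n\big)\le C\alpha_n/h_n+Ch_n^{1/2}\longrightarrow0.
$$
This rules out tightness for every centring.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{th3}.} Here we may suppose that $\pi_l=0$ on $\Gamma$ for all $l\ge1$, so that $a=1$.

\begin{lemma}\label{poisson}
Let $x_1,\dots,x_k$ be distinct points of $\Gamma$, let $L>0$, and let $p_n\le n$ with $p_n/n\to t$. The restrictions to $B_L$ of the configurations $n^{1/d}(N_{1,p_n}-x_j)$ converge jointly, in total variation, to independent Poisson processes on $B_L$ with intensities $tf(x_j)$.
\end{lemma}

We apply Proposition \ref{prop} to $F_n(\eta)=H(n^{1/d}\eta)$, with $r_n=n^{-1/(2d)}$ and
$$
\omega_n(x,\eta)=\osc_{n^{1/d}r_n}\big(n^{1/d}(\eta-x)\big).
$$
For each fixed $L$, the monotonicity of $\osc$ and Lemma \ref{poisson}, applied to both $X$ and $X^*$, give
$$
\limsup_n\E\,\omega_n(x,\eta_n)\le\E\osc_L(\Po_{f(x)}).
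$$
Letting $L\to\infty$ proves (C1).

Define $u_n^L(x)$ as $u_n(x)$, but using only the points at distance less than $Ln^{-1/d}$ from $x$. Then $\limsup_n\E|u_n(x)-u_n^L(x)|\le\E\osc_L(\Po_{f(x)})$. By Lemma \ref{poisson}, replacing the starred points in $u_n^L(x)$ by a Poisson process changes it by $o(1)$, uniformly in the unstarred points. We now apply the lemma to the unstarred points and then let $L\to\infty$. For distinct $x_j\in\Gamma$, the variables $u_n(x_j)$ thus converge jointly in law to independent variables distributed as $\E(D_{f(x_j)}\mid\Po^t_{f(x_j)})$. They are bounded, so their joint moments converge. This gives (C2) and (C3), with $u=u_H\circ f$ and $v=v_H\circ f$.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{th4}.} Let $\kappa_r(\eta)$ be the number of components of the graph which joins two points of $\eta$ when their distance is at most $r$. A minimal spanning tree has exactly $\kappa_r-1$ edges longer than $r$. Hence
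$$
n^{1/d}M_n=\int_0^\infty\big(\kappa_r(n^{1/d}N_{1,n})-1\big)\,dr,
$$
and the integrand vanishes for $r>\sqrt d\,n^{1/d}$.

The cost $\nabla_0\kappa_r$ equals one minus the number of components which have a point within distance $r$ of $0$. By a packing argument, it is bounded by a constant depending only on $d$. For a Poisson process, the graph has almost surely at most one infinite component \cite[Theorem 3.6]{MR}. So, for $L$ large enough, the finite components that come within distance $r$ of $0$ lie in $B_{L-r}$, and the remaining points within distance $r$ of $0$ are connected inside $B_L$. Then $\osc_L=0$, which shows that $\kappa_r$ stabilizes. By dominated convergence, $H^\Lambda=\int_0^\Lambda\kappa_r\,dr$ also stabilizes, and Theorem \ref{th3} applies to it for every $\Lambda$.

We next show that, for $n\ge12$ and $1\le r\le\sqrt d\,n^{1/d}$,
\begin{equation}\label{tail}
\Var\kappa_r(n^{1/d}N_{1,n})\le Cnr^{-2d},
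\end{equation}
with $C$ independent of $r$. Cut $[0,1]^d$ into congruent cubic cells whose diameter lies between $rn^{-1/d}/3$ and $rn^{-1/d}/2$. For each cell $A$, the quantity $n\mu(A)$ is of exact order $r^d$. Let $F(\eta)=\kappa_r(n^{1/d}\eta)$. Points in equal or touching cells are joined by an edge. So, for $x$ and $\eta$ in the cube, $\nabla_xF(\eta)=0$ unless $\eta$ misses one of the cells within distance $rn^{-1/d}$ of $x$. The number of these cells is bounded.

Put $q=\lfloor n/12\rfloor$. The configuration in \eqref{Delta}, with $p=n$, contains three blocks of $q$ consecutive terms which are at time distance at least $q$ from each other and from $i$. Up to an error $3\beta(q)$ in total variation, these blocks and the added point are independent. Therefore
$$
\E|\Delta_i|\le C\beta(q)+C\sum_A\mu(A)\,\P\big(N_{1,q}(A)=0\big)^3.
$$
Let $w=1+2\sum_l\beta_l$. By \eqref{mix}, $\Var N_{1,q}(A)\le q\int_Aw\,d\mu$. Chebyshev's inequality then gives
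$$
\P\big(N_{1,q}(A)=0\big)\le\frac C{r^d\mu(A)}\int_Aw\,d\mu .
$$
If random variables $Z_l$ satisfy $|Z_l|\le C$ and $\E|Z_l|\le C\beta(l)$, then expanding the cube and keeping the factor of largest index gives $\E(\sum_l|Z_l|)^3\le C\sum_ll^2\beta(l)$. Hence $\mu(w^3)<\infty$ and, by \eqref{Rbound}, $\|R_i\|_3\le C$. Moreover $\beta(q)\le Cn^{-3}\le Cr^{-3d}$. Jensen's inequality on each cell now yields $\E|\Delta_i|\le Cr^{-3d}$. Since $\Delta_i$ is bounded,
$$
\E V_i\le C\,\E|\Delta_i|+2\|\Delta_i\|_{3/2}\|R_i\|_3\le Cr^{-2d},
$$
and \eqref{tail} follows from \eqref{var}.

By \eqref{tail} and Minkowski's inequality, for $\Lambda\ge1$,
$$
\Big(n^{-1}\Var\big(n^{1/d}M_n-H^\Lambda(n^{1/d}N_{1,n})\big)\Big)^{1/2}\le C\int_\Lambda^\infty r^{-d}\,dr.
$$
As $d\ge2$, the right side tends to zero when $\Lambda\to\infty$. It follows that $n^{1/d-1/2}(M_n-\E M_n)$ converges in law, with convergence of variances, to the centred normal law with variance $\lim_\Lambda\sigma^2_{H^\Lambda}$.

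It remains to identify this limit. For $\Po_1$, the same argument with cells shows that the limiting add-one cost of $\kappa_r$ is nonzero with probability at most $Ce^{-r^d/C}$. So the variable $D_1$ attached to $H^\Lambda$ converges in $L^2$, and $u_{H^\Lambda}(1)$ and $v_{H^\Lambda}(1)$ have limits $u_d$ and $v_d$. By scaling,
$$
u_{H^\Lambda}(\lambda)\to u_d\lambda^{-1/d},\qquad v_{H^\Lambda}(\lambda)\to v_d\lambda^{-2/d},
$$
uniformly on compact subsets of $(0,\infty)$. This gives the stated variance. For independent uniform points it reduces to $v_d$. In that case Kesten and Lee \cite{KL} proved that the normal limit has positive variance, so $v_d>0$.\hfill$\square$

\section{Annex}
{\em Proof of Lemma \ref{lind}.} The hypotheses give $\E|V_i|\le C\varepsilon_n$, so the normalized variances are bounded by \eqref{var}. Fix $s\in\R$ and put
$$
\tau=s/\sqrt{n\varepsilon_n},\qquad z_i=\E\big[e^{\ii\tau S_i}(1+\ii\tau R_i)\big].
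$$
Since $\E R_0=0$ and $R_p=0$, we have $z_0=1$ and $z_p=\E e^{\ii\tau S_p}$. As $\Delta_i$ is bounded, Taylor's formula gives
$$
e^{\ii\tau\Delta_i}(1+\ii\tau R_i)=1+\ii\tau(\Delta_i+R_i)-\frac{\tau^2}2V_i+O\big(|\tau|^3(|\Delta_i|+|R_i|)\big).
$$
By definition, $\E(\Delta_i+R_i\mid\F_{i-1})=R_{i-1}$. The first order terms therefore cancel, and
$$
z_i-z_{i-1}=-\frac{\tau^2}2\E\big[e^{\ii\tau S_{i-1}}V_i\big]+O(|\tau|^3\varepsilon_n).
$$
Set $S_j=0$ for $j<0$. Then $|S_{i-1}-S_{i-m}|\le Cm$, and $S_{i-m}$ is $\F_{i-m}$-measurable. Also $|z_{i-1}-\E e^{\ii\tau S_{i-m}}|\le Cm|\tau|$. Consequently
$$
z_i=\Big(1-\frac{\tau^2}2\E V_i\Big)z_{i-1}+\varrho_i,
$$
where
$$
|\varrho_i|\le Cm|\tau|^3\varepsilon_n+\tau^2\,\E\big|\E(V_i\mid\F_{i-m})-\E V_i\big|.
$$
The numbers $\varrho_i$ do not depend on $m$. Letting $n\to\infty$ and then $m\to\infty$, we deduce from \eqref{crit} that $\sum_i|\varrho_i|\to0$. Since $\tau^2|\E V_i|\le C/n$, iteration gives
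$$
z_p=\prod_{i=1}^p\Big(1-\frac{\tau^2}2\E V_i\Big)+o(1)=\exp\Big(-\frac{\tau^2}2\sum_{i=1}^p\E V_i\Big)+o(1).
$$
The lemma follows from \eqref{var}.\hfill$\square$

\medskip\noindent
{\em Proof of Lemma \ref{gauss}.} A linear combination of the variables $T_n(x_j,\phi_j)$ has the form $(nh^d)^{-1/2}\sum_{i=1}^{p_n}G(X_i)$. Here $G=G_n$ is uniformly bounded and vanishes outside a union $A$ of balls of radius $Ch$ about the points $x_j$. By the definition of $\Gamma$, we have $\mu(A)=O(h^d)$, $\int_A\sum_l\beta_l\,d\mu=O(h^d)$, and
\begin{equation}\label{leb}
\limsup_{h\to0}h^{-d}\int_A\Big(m\beta_m+\sum_{l>m}\beta_l\Big)d\mu\le C\sum_j\Big(m\beta_m(x_j)+\sum_{l>m}\beta_l(x_j)\Big).
\end{equation}
The right side tends to zero as $m\to\infty$.

We apply Lemma \ref{lind} to $F(\eta)=\int G\,d\eta$ with $\varepsilon_n=h^d$. Writing $\bar G=G-\mu(G)$, we have $\Delta_i=\bar G(X_i)$ and $R_{i,l}=\E(\bar G(X_{i+l})\mid\F_i)$. By \eqref{mix}, $\E|R_{i,l}|\le C\int_A\beta_l\,d\mu$. Hence $\E|\Delta_i|+\E|R_i|\le Ch^d$.

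For $0\le l\le m$, the product $\bar G(X_i)\bar G(X_{i+l})$ differs from $G(X_i)G(X_{i+l})$ by $O(h^{2d})$ in $L^1$. The latter product vanishes unless $X_i\in A$, so \eqref{mix} applies to it with lag $m$. Thus
$$
\E\big|\E(V_i\mid\F_{i-m})-\E V_i\big|\le Cmh^{2d}+C\int_A\Big(m\beta_m+\sum_{l>m}\beta_l\Big)d\mu .
$$
Together with \eqref{leb}, this gives \eqref{crit} and the first assertion.

For the covariances, fix $l\ge0$. We claim that, as $h\to0$,
\begin{equation}\label{pair}
h^{-d}\,\E\Big[\phi\Big(\frac{X_0-x}h\Big)\psi\Big(\frac{X_l-y}h\Big)\Big]\to
\begin{cases}f(x)\pi_l(x)\int\phi\psi&\text{if }x=y,\\ 0&\text{if $x,y$ are unrelated.}\end{cases}
\end{equation}
For $l=0$ this is clear, since $x$ is a Lebesgue point of $f$. Let $l\ge1$, and let $U$ be a rational ball containing $y$.

If $x$ and $y$ are unrelated, the modulus of the left side has upper limit at most $Cf(x)P_l(x,U)$. This bound tends to zero as $U$ shrinks to $\{y\}$.

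If $x=y$, the event $\{X_l=X_0\}$ contributes the stated limit, because $x$ is a Lebesgue point of $f\pi_l$. For small $h$, the complementary event contributes at most
$$
Ch^{-d}\int_{|z-x|\le Ch}\big(P_l(z,U)-\pi_l(z)\big)f(z)\,dz.
$$
The upper limit of this is at most $Cf(x)(P_l(x,U)-\pi_l(x))$, which tends to zero as $U$ shrinks to $\{x\}$. This proves \eqref{pair}.

Finally,
$$
\Cov\big(T_n(x,\phi),T_n(y,\psi)\big)=\sum_{|l|<p_n}\frac{p_n-|l|}{nh^d}\Cov\Big(\phi\Big(\frac{X_0-x}h\Big),\psi\Big(\frac{X_l-y}h\Big)\Big).
$$
By \eqref{mix} and \eqref{leb}, the lags $|l|>m$ are negligible when $n\to\infty$ and then $m\to\infty$. At each remaining lag, the product of the means is $O(h^{2d})$. The two limits now follow from \eqref{pair}, with the roles of $x$ and $y$ exchanged for negative lags. If $\phi,\psi\ge0$, the expectations in \eqref{pair} are nonnegative for all $x$ and $y$, which gives the last assertion.\hfill$\square$

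\medskip\noindent
{\em Proof of Lemma \ref{poisson}.} Let $h=n^{-1/d}$ and $p=p_n$, and let $A$ be the union of the balls of radius $Lh$ about the points $x_j$. Let $g$ be a functional with $|g|\le1$ which depends only on the restriction of the configuration to $A$. Denote by $N^\circ_{i,j}$ the configurations of an i.i.d.\ sequence with law $\mu$, and put $g_j(\eta)=\E g(\eta+N^\circ_{j+1,p})$. Replacing the points one at a time gives
$$
\E g(N_{1,p})-\E g(N_{1,p}^\circ)=\sum_{j=1}^p\E\big[\nabla_{X_j}g_j(N_{1,j-1})-\nabla_{X_j^*}g_j(N_{1,j-1})\big].
$$
We expand once more:
$$
\nabla_yg_j(N_{1,j-1})=\nabla_yg_j(0)+\sum_{i<j}\nabla_{X_i}\nabla_yg_j(N_{1,i-1}).
$$
The first term contributes nothing, since $X_j$ and $X_j^*$ have the same law. The term of index $i$ is bounded by $4\cdot\mathbf 1_A(X_i)\mathbf 1_A(y)$. We use this bound when $j-i\le m$, and \eqref{mix} when $j-i>m$. This gives
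$$
\big|\E g(N_{1,p})-\E g(N^\circ_{1,p})\big|\le4n\sum_{l=1}^m\big(\mu_l(A\times A)+\mu(A)^2\big)+4n\int_A\sum_{l>m}\beta_l\,d\mu .
$$
The estimates \eqref{leb} and \eqref{pair} require only $h\to0$. Here $\pi_l=0$ on $\Gamma$ and distinct points are unrelated, so the first sum on the right tends to zero by \eqref{pair}. By \eqref{leb}, the upper limit of the second term tends to zero as $m\to\infty$. The bound does not depend on $g$, so it suffices to prove the lemma for $N^\circ_{1,p}$.

Since $\mu(A)=O(1/n)$, the binomial count $N^\circ_{1,p}(A)$ is within $o(1)$ of a Poisson variable of the same mean in total variation. Hence the restriction of $N^\circ_{1,p}$ to $A$ is within $o(1)$ of a Poisson process on $A$ with intensity $pf$. For large $n$ the balls are disjoint. After rescaling, the intensity on the $j$-th ball converges to $tf(x_j)$ in $L^1(B_L)$, because $x_j$ is a Lebesgue point of $f$. This implies convergence of the Poisson processes in total variation.\hfill$\square$

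\end{document}
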